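\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\RM}{RM}
\newcommand{\del}{\partial}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
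\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{0}}

\begin{document}

\title[Sharp Rank Bounds for Multigraded Differential Modules]
{Sharp Rank Bounds for Multigraded\\ Differential Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $\ZZ^d$-graded differential module, free of finite rank over
$R=k[x_1,\dotsc,x_d]$, whose homology is non-zero of codimension $c$. We
show that $\rank_R F\geq 2^c$ when $F$ has a free flag, for every field $k$
and every degree of the differential. This is the full multigraded case of
the rank conjecture of Avramov, Buchweitz and Iyengar. Without a flag, we
find the least possible rank for each degree and each $c$. In degree zero we
show that $\rank_R F\geq 2^c+2^{c-1}$ unless the homology is a complete
intersection, which answers two questions of Boocher and DeVries.
\end{abstract}

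\maketitle

\section{Introduction}

A \emph{differential module} over a ring $R$ is a module $F$ together with
an endomorphism $\delta$ satisfying $\delta^2=0$. Its homology is
$H(F)=\ker\delta/\im\delta$. The direct sum of the terms of a complex is the
basic example, and the role of finite free complexes is played by the
differential modules with a \emph{free flag}: those with a basis in which
$\delta$ is strictly upper triangular.

Avramov, Buchweitz and Iyengar conjectured that over a local ring of
dimension $d$, a differential module with a free flag and with homology of
non-zero finite length has rank at least $2^d$ \cite[Conjecture~5.3]{ABI}.
Their results cover regular rings with $d\leq 3$. Over regular rings
containing a field the bound holds for resolutions of modules \cite{W,VW},
and VandeBogert has recently proved the conjecture for regular rings of
characteristic two \cite{V}. In every other characteristic it fails for
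$d\geq 8$, by examples of Iyengar and Walker \cite{IW}.

For the $\ZZ^d$-graded polynomial ring, Boocher and DeVries proved the bound
$2^d$ under the hypothesis that $\delta$ has degree zero
\cite[Theorem~1.1]{BD}. The degree of an endomorphism cannot be changed by
twisting, so this is a real restriction. Their method bounds the Betti
number $\beta(F)=\rank_k H(k\otimes_R F)$, and they observe that in other
degrees $\beta(F)$ can be smaller than $2^d$. Our main result removes the
hypothesis on the degree and gives the best possible bound in every case.

\begin{Theorem}\label{main}
Let $k$ be any field and $R=k[x_1,\dotsc,x_d]$. Let $F$ be a $\ZZ^d$-graded
differential module, free of finite rank over $R$, whose differential has
degree $\ba\in\ZZ^d$. Assume $H(F)\neq 0$, set $c=\codim H(F)$, and let $z$
be the number of coordinates of $\ba$ that are zero.
\begin{enumerate}
\item If $F$ has a $\ZZ^d$-graded free flag, then $\rank_R F\geq 2^c$.
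\item With or without a flag, $\rank_R F\geq\beta(F)\geq\mu(\ba,c)$, where
\[
\mu(\ba,c)=
\begin{cases}
2^c-2^{\min(z,\,c-2)+1}&\text{if $\ba\geq\bz$, $z\leq d-2$ and $c\geq 2$,}\\
2^c&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
Both bounds on the rank are attained for every $k$, every $\ba$ and every
$0\leq c\leq d$.
\end{Theorem}

Part (1) with $c=d$ is the multigraded form of the conjecture. Brown and
Erman ask how small the minimal free resolution of a differential module
with non-zero finite length homology can be \cite[Question~1.6]{BE}. By part
(2), the answer in the multigraded case is $2^{d-1}$ for $d\geq 2$, and this
value occurs only when $\ba\geq\bz$ has exactly two non-zero coordinates.

For a finite free multigraded complex with non-zero finite length homology,
the theorem of \cite{BD} bounds the sum of the ranks of the terms. We also
bound each term by a binomial coefficient (Theorem~\ref{binomial}). For
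resolutions this is the multigraded Buchsbaum--Eisenbud--Horrocks inequality
of Charalambous and Santoni \cite{C,S}.

The proof in \cite{BD}, which adapts that of \cite{S}, splits off a top and
a bottom layer in each coordinate direction. We use a version of their idea
in the directions where $\ba$ is zero. In the other directions $\delta$ does
not preserve the layers. There we restrict $F$ to the coordinate axes, which
produces $d$ perfect matchings on a basis of $F$, and we study how these
matchings interact.

Definitions and three reductions are collected in \S\ref{sec-dm}, and
\S\ref{sec-koszul} constructs the examples showing that Theorem~\ref{main}
is sharp. The matchings are the subject of \S\ref{sec-match}. They are
applied in \S\ref{sec-bound} to prove Theorem~\ref{main}. The finer results
in degree zero are proved in \S\ref{sec-zero}.

\subsection{Related Results}
Charalambous, Evans and Miller \cite{CEM} asked whether a module $M$ of
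codimension $c$ that is not a complete intersection must satisfy
$\sum\beta_i(M)\geq 2^c+2^{c-1}$; see \cite{BG} for a survey. Among
multigraded modules this is known when $M$ has finite length \cite{C,CE} and
when $M$ is cyclic \cite{BS}. In \cite[Question~1.2]{BD} it is asked whether
the inequality holds for all multigraded modules, and whether it holds for
free differential modules of degree zero with finite length homology. Both
answers are positive, and in the finite length case we find all further gaps
below $2^{d+1}$.

\begin{Theorem}\label{gap}
Let $F$ and $c$ be as in Theorem~\ref{main}, with $\ba=\bz$.
\begin{enumerate}
\item Either $H(F)$ is isomorphic to a shift of $R$ modulo a regular
sequence of monomials and $\beta(F)=2^c$, or $\beta(F)\geq 2^c+2^{c-1}$.
\item If $c=d\geq 1$ and $\beta(F)<2^{d+1}$, then $\beta(F)=2^{d+1}-2^j$ for
some $1\leq j\leq d$. All of these values occur.
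\end{enumerate}
\end{Theorem}

Taking $F$ to be the direct sum of the terms of a minimal free resolution
gives the statement for modules.

\begin{Corollary}
Let $M\neq0$ be a finitely generated $\ZZ^d$-graded $R$-module of
codimension $c$. If $M$ is not isomorphic to a shift of $R$ modulo a regular
sequence, then $\sum_i\beta_i(M)\geq 2^c+2^{c-1}$.
\end{Corollary}

Example~\ref{forty-four} shows that Theorem~\ref{gap} does not extend to
arbitrary $\ba$. We leave the following open.

\begin{Question}
Does Theorem~\ref{gap}(2) hold in every codimension $c\geq1$, with $c$ in
place of $d$?
\end{Question}

\section{Differential modules}\label{sec-dm}

We fix a field $k$ and write $R=k[x_1,\dotsc,x_d]$, $\m=(x_1,\dotsc,x_d)$ and
$[d]=\{1,\dotsc,d\}$. The degree of $x_i$ is the $i$-th unit vector
$\be_i\in\ZZ^d$, and $\ZZ^d$ is ordered coordinatewise. The $i$-th
coordinate of the degree of a homogeneous element $v$ is denoted $\deg_i v$.
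All modules are $\ZZ^d$-graded and all bases are homogeneous. For a finitely
generated module $M\neq0$ we set $\codim M=d-\dim M$, and
$\codim 0=\infty$.

\begin{Definition}
A \emph{differential module of degree $\ba=(a_1,\dotsc,a_d)$} is a module
$F$ with an $R$-linear map $\delta:F\to F$ such that $\delta^2=0$ and
$\delta(F_\bn)\subseteq F_{\bn+\ba}$ for all $\bn$. It is \emph{finite free}
if $F$ is a free module of finite rank. In that case its \emph{Betti number}
is
\[\beta(F)=\rank_k H(F/\m F),\]
and $F$ is \emph{minimal} if $\delta(F)\subseteq\m F$. We say that $F$
\emph{has a free flag} if the matrix of $\delta$ is strictly upper
triangular in some ordered basis. Equivalently, $F$ has a finite filtration
by graded submodules $F^n$, with free quotients, such that
$\delta(F^n)\subseteq F^{n-1}$.
\end{Definition}

From now on $F$ denotes a finite free differential module of degree $\ba$.
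If $u$ and $v$ belong to a basis of $F$, then the coefficient of $v$ in
$\delta u$ is a scalar multiple of
\begin{equation}\label{entry}
x^{\deg u+\ba-\deg v},
\end{equation}
and it is zero unless the exponent is non-negative.

\begin{Remark}\label{negative}
If some $a_i$ is negative then $F$ has a free flag. Indeed, by \eqref{entry}
it suffices to order a basis by increasing $\deg_i$.
\end{Remark}

\begin{Remark}
A differential module $D$ with finitely generated homology is resolved by
some finite free $F$ with a flag \cite[Theorem~3.2]{BE}, and the Betti
number $\rank_k\Tor^R(k,D)$ of \cite[\S2]{BD} equals $\beta(F)$. So our
bounds on Betti numbers also apply to such $D$, whether or not $D$ is free.
\end{Remark}

A short exact sequence of differential modules gives a long exact sequence
in homology. Applying this to multiplication by one variable at a time shows
that for every ideal $I$ generated by variables,
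\begin{equation}\label{support}
\Supp H(F/IF)\subseteq\Supp H(F).
\end{equation}
If $\theta:F'\to F$ is homogeneous of degree $\bb$ and commutes with the
differentials, its \emph{cone} is $F\oplus F'(\ba-\bb)$ with differential
$(u,v)\mapsto(\delta u+\theta v,-\delta v)$. The cone has degree $\ba$, and
the connecting map in its long exact sequence is $H(\theta)$.

The first reduction is well known; see \cite[\S4]{BE}.

\begin{Lemma}\label{minimize}
There is a decomposition of differential modules $F=G\oplus G'$ in which $G$
is minimal and $G'$ is a direct sum of free modules of the form
$Ru\oplus R\delta u$. Consequently $H(F)\cong H(G)$,
$\beta(F)=\rank_R G$, and $\rank_R F-\beta(F)$ is even. Moreover, $H(F)=0$
if and only if $\beta(F)=0$.
\end{Lemma}

\begin{proof}
If $F$ is not minimal, there are a basis element $u$ and a homogeneous
functional $\lambda:F\to R$ with $\lambda(\delta u)=1$. Replacing $\lambda$
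by $\lambda-\lambda(u)\lambda\delta$, we may assume $\lambda(u)=0$. Then
$f\mapsto\lambda(\delta f)u+\lambda(f)\delta u$ is a projection of degree
zero onto $Ru\oplus R\delta u$ that commutes with $\delta$. Its kernel is
finite free of smaller rank, so the decomposition follows by induction. If
$\beta(F)=0$ then $G=0$ and $H(F)=0$. The converse follows from
\eqref{support}.
\end{proof}

We call $G$ the \emph{minimal summand} of $F$. The second reduction takes
the place of the high-low decompositions of \cite{S,BD}.

\begin{Lemma}\label{slices}
Suppose $a_i=0$ and set $R'=R/(x_i)$. For $t\in\ZZ$, let the \emph{slice}
$F^{(t)}$ be the part of $F/x_iF$ in degrees with $i$-th coordinate $t$.
Then $F/x_iF=\bigoplus_t F^{(t)}$, and each $F^{(t)}$ is a finite free
$\ZZ^{d-1}$-graded differential $R'$-module, whose degree is obtained from
$\ba$ by deleting $a_i$. If $F$ is minimal, or has a free flag, then the
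same is true of $F^{(t)}$. Furthermore,
\[\beta(F)=\sum_t\beta(F^{(t)})\qquad\text{and}\qquad
\codim_{R'}H(F^{(t)})\geq\codim_R H(F)-1.\]
\end{Lemma}

\begin{proof}
By \eqref{entry}, a non-zero entry of the matrix of $\delta$ is prime to
$x_i$ exactly when it joins two basis elements with the same $\deg_i$. So
$F^{(t)}$ is free on the basis elements with $\deg_i=t$, and its
differential is the corresponding principal submatrix. This gives everything
except the last inequality, which follows from \eqref{support}.
\end{proof}

The third reduction is the multigraded form of localization.

\begin{Remark}\label{localize}
For $T\subseteq[d]$, let $M|_T$ be the $\ZZ^T$-graded module over
$k[x_i:i\in T]$ obtained from $M$ by setting $x_j=1$ for all $j\notin T$. It
is naturally isomorphic to the part of $M[x_j^{-1}:j\notin T]$ in degrees
supported on $T$, and
\[M[x_j^{-1}:j\notin T]\cong M|_T\otimes_k k[x_j^{\pm1}:j\notin T].\]
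Hence $M\mapsto M|_T$ is exact and does not decrease codimension. Each
minimal prime of a finitely generated $M$ has the form $(x_i:i\in T)$, and
for such $T$ the module $M|_T$ has non-zero finite length. The differential
module $F|_T$ has the same rank as $F$, has degree $(a_i)_{i\in T}$, and has
homology $H(F)|_T$. It has a free flag if $F$ does.
\end{Remark}

\section{Koszul differential modules}\label{sec-koszul}

The Koszul complex can be graded so that its differential has any
prescribed degree. All of our extremal examples are built from it.

\begin{Construction}\label{koszul}
Let $f_1,\dotsc,f_s$ be pairwise coprime non-constant monomials and let
$\ba\in\ZZ^d$. Let $K=K(f_1,\dotsc,f_s)$ be the Koszul complex, with basis
$\{e_S:S\subseteq[s]\}$ and differential $\del$, and set
\[\deg e_S=\sum_{j\in S}\deg f_j-|S|\,\ba.\]
Then $K$ is a minimal differential module of degree $\ba$ and rank $2^s$. It
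has a free flag, and $H(K)=R/(f_1,\dotsc,f_s)$.
\end{Construction}

Thus $K(x_1,\dotsc,x_c)$ attains the bound in Theorem~\ref{main}(1), and
also the bound in (2) whenever $\mu(\ba,c)=2^c$. The next example covers the
remaining cases. It generalizes the rank two example of
\cite[Example~5.6]{ABI}, whose multigraded form appears in \cite[\S4]{BD}.
Deformations of the Koszul complex with Betti number $2^{d-1}$ were given by
Banks and VandeBogert \cite{BV}.

\begin{Example}\label{sharp}
Suppose $\ba\geq\bz$, $z\leq d-2$ and $2\leq c\leq d$. Set $q=\min(z,c-2)$
and $s=c-q$. Then $2\leq s\leq d-z$, so we can write
$x^{(s-1)\ba}=f_1\cdots f_s$ with the $f_j$ pairwise coprime and
non-constant. In $K=K(f_1,\dotsc,f_s)$ we have $\deg e_{[s]}=-\ba$. Hence
the endomorphism $\omega$ that sends $e_{[s]}$ to $e_\emptyset$ and kills the
other $e_S$ has degree $\ba$. Since $\del\omega=\omega\del=\omega^2=0$, the
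pair $L=(K,\del+\omega)$ is a differential module of degree $\ba$. Its
differential has rank one modulo $\m$, so $\beta(L)=2^s-2$.

The quotient $L/Re_\emptyset$ is the Koszul complex with $K_0$ removed, and
its homology is $K_1/\del K_2\cong(f_1,\dotsc,f_s)$. Since $\omega$ vanishes
on $K_1$, the connecting map to $Re_\emptyset$ is the inclusion of this
ideal. Therefore $H(L)=R/(f_1,\dotsc,f_s)$.

Now choose $q$ variables $x_i$ with $a_i=0$ and successively take the cones
of multiplication by them. These variables form a regular sequence on
$H(L)$, and each cone doubles the Betti number. The minimal summand of the
result has homology of codimension $c$, and its rank is
$2^q(2^s-2)=\mu(\ba,c)$.
\end{Example}

The following example is modeled on the cones used in \cite{IW}. It shows
that Theorem~\ref{gap} can fail in non-zero degree, even for minimal
differential modules with a flag.

\begin{Example}\label{forty-four}
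Let $d=5$, $\ba=(-1,-1,1,1,1)$ and $K=K(x_1,\dotsc,x_5)$. Write
$\del=\sum x_j\iota_j$, where the contraction $\iota_j$ has degree
$\ba-\be_j$, and let $\sigma(e_S)=(-1)^{|S|}e_S$. The map
\[\theta=\iota_1\iota_2+\sigma\iota_3\iota_4\iota_5\]
commutes with $\del$ and is homogeneous of degree $(-3,-3,2,2,2)$. It
vanishes on $K_0\oplus K_1$, so its cone has homology $k\oplus k$, up to
shifts. The image of $\theta$ has a basis consisting of $\theta(e_{[5]})$
and the nine $e_S$ with $S\subsetneq\{1,2\}$ or $S\subsetneq\{3,4,5\}$. So
the minimal summand of the cone has rank $64-20=44<2^5+2^4$. It has a free
flag by Remark~\ref{negative}.
\end{Example}

\section{Matchings}\label{sec-match}

When $H(F)$ has finite length, $F$ is exact along each coordinate axis away
from the origin. This forces the basis elements of $F$ to pair off, once for
each axis.

\begin{Proposition}\label{matching}
Let $F$ be minimal with $H(F)$ of finite length, and let $B$ be a basis of
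$F$. For each $i\in[d]$ there is a partition of $B$ into ordered pairs,
written $u\xrightarrow{i}v$, such that every pair satisfies
\begin{equation}\label{arrow}
\deg u-\deg v=m\be_i-\ba\qquad\text{for some integer $m\geq1$.}
\end{equation}
Given $v_0\in B$ with $\delta v_0=0$, the partition can be chosen so that
$v_0$ is the second member of its pair.
\end{Proposition}

\begin{proof}
Let $\overline F=F/(x_j:j\neq i)F$, a $\ZZ^d$-graded free $k[x_i]$-module.
Its homology has finite length by \eqref{support}. Let $Z$ be its submodule
of cycles. Since $\overline F/Z$ is torsion-free, we have
$\overline F=Y\oplus Z$ with $Y$ and $Z$ graded free. The differential
restricts to an injection $Y\to Z$ with cokernel $H(\overline F)$. In bases
of $Y$ and $Z$ it is therefore given by a square matrix with non-zero
determinant.

A non-zero term in the expansion of the determinant pairs each basis element
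$u$ of $Y$ with a basis element $v$ of $Z$ so that the corresponding entry
is non-zero. This entry is homogeneous and is not a unit, so it is a scalar
multiple of $x_i^m$ with $m\geq 1$. Thus \eqref{arrow} holds.

The two bases together form a basis of $\overline F$, so they have the same
degrees as $B$, counted with multiplicity. Transfer the pairs to $B$ along a
bijection that preserves degrees. If $\delta v_0=0$, then the image of $v_0$
lies in $Z\setminus x_iZ$. We can then include it in the basis of $Z$ and
let it correspond to $v_0$.
\end{proof}

\begin{Definition}
Fix such a partition for each $i$, and call it the \emph{$i$-th matching}.
The \emph{type} of $v\in B$ is the set of $i\in[d]$ such that $v$ is the
first member of its pair in the $i$-th matching.
\end{Definition}

\begin{Lemma}\label{extreme}
Let $\bw\in\mathbb R^d$ satisfy $\bw\cdot\ba=0$, and let $v\in B$ maximize
$\bw\cdot\deg v$. Then the type of $v$ contains every $i$ with $w_i>0$ and
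no $i$ with $w_i<0$.
\end{Lemma}

\begin{proof}
If $u\xrightarrow{i}u'$, then $\bw\cdot\deg u-\bw\cdot\deg u'$ is a positive
multiple of $w_i$ by \eqref{arrow}.
\end{proof}

\begin{Theorem}\label{full-support}
Suppose that $d\geq2$ and that no coordinate of $\ba$ is zero. Let $F\neq0$
be minimal with $H(F)$ of finite length. Then $\rank_R F\geq2^d-2$. If
$\rank_R F<2^d$, then $F$ has no free flag and every $a_i$ is positive.
\end{Theorem}

\begin{proof}
Choose a basis $B$ and matchings as in Proposition~\ref{matching}. Set
\[P=\{i:a_i>0\}\qquad\text{and}\qquad N=\{i:a_i<0\}.\]
Given $S\subseteq[d]$, let $\epsilon_h=1$ for $h\in S$ and $\epsilon_h=-1$
for $h\notin S$. If $S$ is neither $P$ nor $N$, then both signs occur among
the numbers $\epsilon_ha_h$. So there is a vector $\bw$ with
$\bw\cdot\ba=0$ and $\epsilon_hw_h>0$ for all $h$. By Lemma~\ref{extreme}
some element of $B$ has type $S$. Hence $|B|\geq 2^d-2$.

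Assume now that $|B|<2^d$. As $|B|$ is even, it equals $2^d-2$. Thus $B$ has
exactly one element $v_S$ of each type $S\neq P,N$, and no element of type
$P$ or $N$. We claim that for $l\notin S$,
\begin{equation}\label{edge}
v_{S\cup l}\xrightarrow{\,l\,}v_S
\qquad\text{if neither $S$ nor $S\cup l$ belongs to $\{P,N\}$.}
\end{equation}
Indeed, under this hypothesis both signs occur among the $\epsilon_ha_h$ with
$h\neq l$. So there is a vector $\bw$ with $\bw\cdot\ba=0$, $w_l=0$, and
$\epsilon_hw_h>0$ for $h\neq l$. If an element maximizes $\bw\cdot\deg$,
then so does its partner in the $l$-th matching. By Lemma~\ref{extreme} the
types of both agree with $S$ away from $l$, which proves \eqref{edge}.

Exactly two elements of $B$ are not accounted for by \eqref{edge}, so they
form the remaining pair of the $l$-th matching. That is,
\begin{equation}\label{leftover}
v_{N\cup l}\xrightarrow{\,l\,}v_{P\setminus l}\quad\text{for $l\in P$},
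\qquad
v_{P\cup l}\xrightarrow{\,l\,}v_{N\setminus l}\quad\text{for $l\in N$}.
\end{equation}

Next we show that $P$ or $N$ is empty. Suppose that $i\in P$ and $j\in N$.
If $d=2$, then both matchings consist of the pair $(v_{[2]},v_\emptyset)$,
and \eqref{arrow} gives $m\be_1=m'\be_2$ with $m,m'\geq1$, which is absurd.
If $d\geq3$, then $Q=(P\setminus i)\cup j$ and $Q'=(N\setminus j)\cup i$
differ from both $P$ and $N$. From \eqref{edge} and \eqref{leftover} we get
\begin{gather*}
v_{P\cup j}\xrightarrow{\,i\,}v_Q\xrightarrow{\,j\,}v_{P\setminus i}
\xleftarrow{\,i\,}v_{N\cup i},\\
v_{N\cup i}\xrightarrow{\,j\,}v_{Q'}\xrightarrow{\,i\,}v_{N\setminus j}
\xleftarrow{\,j\,}v_{P\cup j}.
\end{gather*}
Pick $h\neq i,j$ and set $p=\deg_h v_{P\cup j}$ and $n=\deg_h v_{N\cup i}$.
By \eqref{arrow}, each of these six arrows adds $a_h$ to $\deg_h$. The first
line gives $p+2a_h=n+a_h$, and the second gives $n+2a_h=p+a_h$. Hence
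$a_h=0$, a contradiction.

So one of $P$ and $N$ is empty. It follows that no element has type
$\emptyset$, whichever basis and matchings were chosen. If $F$ had a free
flag, then the first element of a triangular basis would be a cycle, and
Proposition~\ref{matching} would let us give it type $\emptyset$. Therefore
$F$ has no free flag. By Remark~\ref{negative}, every $a_i$ is positive.
\end{proof}

\section{Lower bounds on the rank and the Betti number}\label{sec-bound}

We first treat finite length homology, using slices to remove the zero
coordinates of $\ba$. As before, $z$ is the number of such coordinates.

\begin{Theorem}\label{finite-length}
Suppose that $H(F)$ has non-zero finite length.
\begin{enumerate}
\item If $F$ has a free flag, then $\rank_R F\geq2^d$.
\item If $\ba\geq\bz$ and $z\leq d-2$, then $\beta(F)\geq2^d-2^{z+1}$.
Otherwise $\beta(F)\geq2^d$.
\end{enumerate}
\end{Theorem}

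\begin{proof}
Let $G\neq0$ be the minimal summand of $F$. We argue by induction on $z$.

Suppose $z=0$. The case $d=0$ is trivial, and if $d=1$ then $\rank_R G$ is
even by Proposition~\ref{matching}. For $d\geq2$, part (2) is
Theorem~\ref{full-support} applied to $G$. The same theorem gives (1) when
$F=G$. When $F\neq G$, Lemma~\ref{minimize} gives
$\rank_R F\geq\rank_R G+2\geq 2^d$.

Now suppose $a_i=0$ for some $i$. By \eqref{arrow}, the members of a pair in
the $i$-th matching of $G$ have different values $t$ and $t'$ of $\deg_i$.
Since $H(F/\m F)\cong G/\m G$ as graded vector spaces, the slices $F^{(t)}$
and $F^{(t')}$ have non-zero Betti numbers. By Lemmas~\ref{minimize}
and~\ref{slices}, both have homology of non-zero finite length, and both
have a free flag if $F$ does. Passing to a slice lowers $d$ and $z$ by one,
so it preserves the case distinction in (2) and halves each of the asserted
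bounds. Adding the bounds for the two slices completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a minimal prime $(x_i:i\in T)$ of $H(F)$ with $|T|=c$. By
Remark~\ref{localize}, Theorem~\ref{finite-length}(1) applied to $F|_T$
proves (1).

For (2) we may assume that $F$ is minimal, so that $\beta(F)=\rank_R F$. If
$\ba\not\geq\bz$, then (1) applies by Remark~\ref{negative}. Suppose
$\ba\geq\bz$, and let $z'$ be the number of $i\in T$ with $a_i=0$. If
$z'>c-2$, then Theorem~\ref{finite-length}(2) gives
$\rank_R F\geq\beta(F|_T)\geq2^c$. If $z'\leq c-2$, then $c\geq 2$ and $\ba$
has at least two non-zero coordinates. In this case $z'\leq\min(z,c-2)$, so
\[\rank_R F\geq\beta(F|_T)\geq2^c-2^{z'+1}\geq\mu(\ba,c).\]
Construction~\ref{koszul} and Example~\ref{sharp} show that the bounds are
attained.
\end{proof}

\section{Differential degree zero}\label{sec-zero}

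In this section $\ba=\bz$. Let $F$ be minimal with basis $B$. By
\eqref{entry}, the coefficient of $v$ in $\delta u$ is zero unless
$\deg v<\deg u$.

A \emph{face} of $B$ is a subset $C$ obtained by prescribing the values of
some of the functions $\deg_i$. Let $F[C]$ be the free $R$-module on $C$,
with the corresponding principal submatrix of $\delta$ as its differential.
When one coordinate is prescribed, $F[C]$ is obtained from a slice by
adjoining the missing variable. So by Lemma~\ref{slices} and induction, if
$r$ coordinates are prescribed then $F[C]$ is a minimal differential module
with
\begin{equation}\label{face}
\codim H(F[C])\geq\codim H(F)-r.
\end{equation}

\begin{Lemma}\label{size}
Let $C$ be a non-empty face with $\codim H(F[C])\geq s$. Then $|C|\geq2^s$.
If $s\geq1$, then $|C|$ is even and the matrix of the differential of $F[C]$
has rank $|C|/2$.
\end{Lemma}

\begin{proof}
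We have $H(F[C])\neq0$ by Lemma~\ref{minimize}, so the first assertion
follows from Theorem~\ref{main}. If $s\geq 1$, then $F[C]$ becomes exact
over the fraction field of $R$.
\end{proof}

\begin{Definition}
A set of $2^c$ homogeneous elements is a \emph{$c$-cube} if it can be
labeled $\{v_S:S\subseteq[c]\}$ so that
\[\deg v_S=\bb+\sum_{j\in S}\bu_j,\]
where $\bb\in\ZZ^d$ and $\bu_1,\dotsc,\bu_c\geq\bz$ are non-zero vectors
with disjoint supports.
\end{Definition}

On a cube, each function $\deg_i$ is either constant or splits the cube into
two opposite facets, in one of its $c$ directions.

\begin{Proposition}\label{cube}
Let $F\neq0$ be minimal with $\codim H(F)\geq c$. If $|B|<3\cdot2^{c-1}$,
then $B$ is a $c$-cube.
\end{Proposition}

\begin{proof}
We use induction on $c$. If $c=0$ then $|B|=1$. If $c=1$ then $|B|=2$ and
$\delta\neq0$, so the two degrees are distinct and comparable.

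Let $c\geq2$. Call $i$ \emph{active} if $\deg_i$ is not constant on $B$.
Active indices exist because $\delta\neq0$. By \eqref{face} and
Lemma~\ref{size}, a non-empty level set of $\deg_i$ has at least $2^{c-1}$
elements. So an active $i$ has exactly two level sets, and one of them has
fewer than $3\cdot2^{c-2}$ elements. Choose such a level set $Q_i$. By
induction it is a $(c-1)$-cube. Let $\phi_i:B\to\{0,1\}$ be its indicator
function.

\emph{Step 1: coordinates on $B$.} Renumber the variables so that $1$ is
active and $\deg_2,\dotsc,\deg_c$ split $Q_1$ in its $c-1$ different
directions. For $2\leq j\leq c$ the set $Q_1\cap Q_j$ has $2^{c-2}$
elements, so it is a facet of $Q_j$ cut out by $\deg_1$. Its elements are
distinguished by the $\deg_l$ with $l\in[c]\setminus\{1,j\}$. Hence for
every $j\in[c]$, the functions $\deg_l$ with $l\in[c]\setminus j$ split
$Q_j$ in its $c-1$ different directions. This has two consequences.
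\begin{enumerate}
\item[(i)] Under $\phi=(\phi_1,\dotsc,\phi_c):B\to\{0,1\}^c$, each non-zero
vector has exactly one preimage.
\item[(ii)] For $j\in[c]$ and $i$ active, the restriction of $\phi_i$ to
$Q_j$ is constant, or equals $\phi_l$ or $1-\phi_l$ for some
$l\in[c]\setminus j$.
\end{enumerate}
Let $E=\phi^{-1}(0)$, so that $|E|=|B|-2^c+1$. Since $|B|$ and
$3\cdot2^{c-1}$ are both even, $|E|$ is odd and $|E|<2^{c-1}$.

\emph{Step 2: for each active $i$ there is an $l\in[c]$ such that $\phi_i$
equals $\phi_l$ or $1-\phi_l$ on all of $B$.} Suppose first that $c=2$. Then
$|B|=4$, and the points $(\deg_1v,\deg_2v)$ are the corners of a rectangle.
Both level sets of $\deg_i$ have two elements, so both are $1$-cubes. One
diagonal of the rectangle is an incomparable pair, so these level sets must
be opposite sides, as required.

Suppose $c\geq3$. By (i), we can view $\phi_i$ on $B\setminus E$ as a
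function $\psi$ of a non-zero vector $y\in\{0,1\}^c$. Let
$\mathbf1=(1,\dotsc,1)$, and let $L$ be the set of $l\in[c]$ with
$\psi(\mathbf1-\be_l)\neq\psi(\mathbf1)$. Any two edges at $\mathbf1$ lie in
a common facet $\{y_j=1\}$, so $|L|\leq1$ by (ii). Again by (ii), the
congruence
\[\psi(y)\equiv\psi(\mathbf1)+\sum_{l\in L}(1-y_l)\pmod 2\]
holds on each facet $\{y_j=1\}$, and hence for all $y\neq0$. If $L$ were
empty, one of the two level sets of $\deg_i$ would lie in $E$, which is too
small. So $L=\{l\}$, and one level set $C$ of $\deg_i$ satisfies
$C\setminus E=Q_l$.

The function $\deg_l$ divides $C$ into the faces $Q_l$ and $C\cap E$. The
one with the smaller value of $\deg_l$ spans a differential submodule of
$F[C]$, and the other gives the quotient. By \eqref{face}, both $H(F[C])$
and $H(F[Q_l])$ have codimension at least $c-1$. The long exact sequence
shows that the same is true of $H(F[C\cap E])$. As $|C\cap E|<2^{c-1}$,
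Lemma~\ref{size} forces $C\cap E=\emptyset$. Thus $C=Q_l$.

\emph{Step 3: conclusion.} By Step 2, all elements of $E$ have the same
degree. The face $\phi_2=\dots=\phi_c=0$ consists of $E$ and one further
element $v$. By \eqref{face} and Lemma~\ref{size}, its matrix has rank
$(|E|+1)/2$. Since a non-zero entry leads from a larger degree to a strictly
smaller one, the non-zero entries all lie in the row of $v$ or all lie in
the column of $v$. So the rank is at most one, and $|E|=1$.

Now $\phi$ is a bijection, and Step 2 gives
$\deg v=\bb+\sum_l\phi_l(v)\bu_l$ for all $v\in B$, where the
$\bu_l\in\ZZ^d$ are non-zero with disjoint supports. Prescribing $\phi_j$
for all $j\in[c]\setminus l$ gives a face with two elements, whose degrees
differ by $\bu_l$. This face is a $1$-cube by \eqref{face} and the case
$c=1$, so $\bu_l\geq\bz$ or $\bu_l\leq\bz$. Replacing $\phi_l$ by $1-\phi_l$
in the second case exhibits $B$ as a $c$-cube.
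\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}(1)]
We may assume that $F$ is minimal of rank less than $3\cdot2^{c-1}$. By
Proposition~\ref{cube} its basis is a $c$-cube $\{v_S\}$, so $\beta(F)=2^c$.
After a shift we have $\bb=\bz$. The monomials $f_j=x^{\bu_j}$ are pairwise
coprime, so they form a regular sequence.

Let $\bn\geq\bz$ and set $U=\{j:\bu_j\leq\bn\}$. The set
$C=\{v_S:S\subseteq U\}$ is a face with $c-|U|$ prescribed coordinates. The
vector space $F_\bn$ has basis $\{x^{\bn-\deg v}v:v\in C\}$, and its
differential is the matrix of $F[C]$ with all variables set equal to $1$. If
$U\neq\emptyset$, then $H(F[C])$ is a torsion module by \eqref{face}, so
$H(F)_\bn=0$ by Remark~\ref{localize} with $T=\emptyset$. If $U=\emptyset$,
then $F_\bn=kx^{\bn}v_\emptyset$ with zero differential. Hence $H(F)$ is
generated by the class of $v_\emptyset$, whose annihilator is
$(f_1,\dotsc,f_c)$.
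\end{proof}

For the second part we use the Reed--Muller code $\RM(r,n)$, the space of
functions $\mathbb F_2^n\to\mathbb F_2$ given by polynomials of degree at
most $r$. The \emph{weight} of a function is the size of its support. For
$1\leq d\leq n$, the orthogonal complement of $\RM(d-1,n)$ is $\RM(n-d,n)$,
and the least non-zero weight in the latter code is $2^d$
\cite[Chapter~13]{MS}. Berlekamp and Sloane \cite{BeS} proved that every
non-zero weight in $\RM(n-d,n)$ that is less than $2^{d+1}$ has the form
$2^{d+1}-2^j$. Reed--Muller codes are used in a similar way in the theory of
combinatorial trades; see \cite{K}.

\begin{proof}[Proof of Theorem~\ref{gap}(2)]
We may assume that $F$ is minimal, with basis $B$. A level set of $\deg_i$
contains at most one member of each pair in the $i$-th matching. So a slice
has at most half the rank of $F$. Slices are again minimal with finite
length homology, and slicing $d$ times shows that each degree occurs in $B$
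at most $|B|/2^d<2$ times.

Thus the indicator functions of the non-empty level sets of
$\deg_1,\dotsc,\deg_d$ embed $B$ in $\mathbb F_2^n$ for some $n\geq d$. A
product of at most $d-1$ of these functions is zero or is the indicator
function of a face with at most $d-1$ prescribed coordinates. Such a face
has even size by \eqref{face} and Lemma~\ref{size}. So the indicator
function of $B\subseteq\mathbb F_2^n$ is orthogonal to $\RM(d-1,n)$. By the
results just quoted, $|B|=2^{d+1}-2^j$ with $j\leq d$, and $j\geq1$ because
$|B|$ is even.

To realize these values, let $1\leq r\leq d$. The map
\[K(x_1,\dotsc,x_r)\to K(x_1^2,\dotsc,x_r^2),\qquad
e_S\mapsto\Bigl(\prod_{i\in[r]\setminus S}x_i\Bigr)e_S,\]
lifts the injection $R/(x_1,\dotsc,x_r)\to R/(x_1^2,\dotsc,x_r^2)$ given by
multiplication by $x_1\cdots x_r$, and it has rank one modulo $\m$. So its
cone has Betti number $2^{r+1}-2$. It follows that the minimal free
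resolution of
\[R/(x_1^2,\dotsc,x_r^2,\;x_1\cdots x_r,\;x_{r+1},\dotsc,x_d)\]
has total rank $2^{d-r}(2^{r+1}-2)=2^{d+1}-2^{d-r+1}$.
\end{proof}

When the differential module comes from a complex, the slices can be chosen
so as to keep track of homological degree.

\begin{Theorem}\label{binomial}
Let $X$ be a bounded complex of finitely generated free $\ZZ^d$-graded
$R$-modules with $H_0(X)\neq0$ and $H_j(X)=0$ for $j<0$. If
$\codim H_j(X)\geq c$ for all $j$, then
\[\rank_R X_j\geq\binom cj\qquad\text{for all $j$.}\]
\end{Theorem}

\begin{proof}
We use induction on $c$, the case $c=0$ being clear. Let $c\geq1$. Applying
Remark~\ref{localize} at a minimal prime of $H_0(X)$, we may assume that
$H_0(X)$ has finite length; we still have $d\geq c$. We may also assume that
$X$ is minimal, so that $X_j=0$ for $j<0$.

Choose a basis element $v$ of $X_0$ with $t=\deg_d v$ as large as possible.
Some multiple of $v$ by a power of $x_d$ is a boundary. So there is a basis
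element $u$ of $X_1$ such that the coefficient of $v$ in $\del u$ is a
non-zero scalar multiple of some $x_d^m$, and $m\geq1$ by minimality.
Consider the slices $X^{(t)}$ and $X^{(t+m)}$ in the $d$-th direction. They
are minimal complexes, and by Lemma~\ref{slices} their homology has
codimension at least $c-1$. The first contains $v$, so it begins in
homological degree $0$. The second contains $u$, and by the choice of $t$ it
begins in homological degree $1$. By Nakayama's lemma each has non-zero
homology in the degree where it begins. The induction hypothesis now gives
\[\rank_R X_j\geq\binom{c-1}{j}+\binom{c-1}{j-1}=\binom cj.\qedhere\]
\end{proof}

\end{document}
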